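\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[A Short Proof of Existence and Relaxation for 3-Wave Equations]{A Short Proof of Global Existence, Entropy Decay and Relaxation for 3-Wave Kinetic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Staffilani and Tran on global existence, entropy decay and relaxation to zero for isotropic \(3\)-wave kinetic equations. After an even extension in frequency, the collision operator is a convolution square minus a loss term, and the convexity of the interaction weight bounds the loss rate from below. This one bound yields the entropy inequality, the strong \(L^1\) convergence of the cut-off solutions, and the relaxation. No weak compactness is used. The argument also shows that the solutions are \(C^1\) in time with values in \(L^1\), that finite mass and energy suffice for existence, and that the relaxation takes place at least at the rate \(t^{-1/2}\).
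\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Wave turbulence theory describes a large system of weakly interacting waves by a kinetic equation for its spectrum. The subject grew out of the work of Peierls \cite{Peierls}, Hasselmann \cite{Hasselmann}, and Benney and Saffman \cite{BS}, among others, and its physical side is presented in the books \cite{Nazarenko,ZLF}. For the cubic Schr\"odinger equation, the kinetic description was justified by Deng and Hani \cite{DH}.

This paper concerns the isotropic 3-wave kinetic equation
\begin{equation}\label{3wave}
\partial_t f=\Q[f],\qquad f(0,\cdot)=f_0,\qquad (t,\omega)\in(0,\infty)\times(0,\infty),
\end{equation}
with
\begin{equation}\label{3waveOp}
\begin{aligned}
\Q[f](\omega):={}&\iint_{[0,\infty)^2}\dd\omega_1\,\dd\omega_2\,
\delta(\omega-\omega_1-\omega_2)\,U(\omega_1)U(\omega_2)\,(f_1f_2-ff_1-ff_2)\\
&-2\iint_{[0,\infty)^2}\dd\omega_1\,\dd\omega_2\,
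\delta(\omega_2-\omega-\omega_1)\,U(\omega_1)U(\omega_2)\,(f_1f-f_1f_2-ff_2).
\end{aligned}
\end{equation}
Here \(f=f(\omega)\) and \(f_i=f(\omega_i)\). The weight \(U(\omega)=\omega^{d-1}\) models acoustic waves in dimension \(d\), see \cite{ZLF}.

Time-dependent solutions of isotropic 3-wave equations were computed by Connaughton \cite{Connaughton}. Soffer and Tran \cite{SofferTran} treated \(U(\omega)=\omega^2\) and proved that the energy cascades to infinite frequency. Strong solutions for a model with exponentially damped kernel were obtained in \cite{HST}. The work closest to ours is that of Staffilani and Tran \cite{ST}. They found a family of convex entropies for \eqref{3wave}. For \(U(\omega)=\omega\) and for regularized power laws of subquadratic growth, they used these entropies to construct global weak solutions and to show that these tend to zero in \(L^1_{\mathrm{loc}}\).

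The construction in \cite{ST} produces a limit in the space of measures and recovers a density from the entropy bound, through the de la Vall\'ee-Poussin and Dunford--Pettis theorems. It then identifies the limit of each quadratic term under weak convergence. Relaxation requires a second compactness argument, applied to time translates of the solution.

Our purpose is to prove the same theorem without these steps. We extend \(f\) and \(U\) evenly to \(\R\), and set \(g=Uf\) and \(m=\int_\R g\). Then
\begin{equation}\label{idea}
\Q[f]=g*g-B[f]\,f,\qquad\text{where}\qquad B[f]\ge 2mU\quad\text{for }f\ge0,
\end{equation}
and the loss rate \(B[f]\) is a linear integral operator with a \(C^1\) kernel. Each of the three parts of the theorem follows from \eqref{idea}.

\begin{itemize}
\item \emph{Entropy.} We have \(\Q[f]\le g*g-2mg\), and the entropy inequality becomes Jensen's inequality for a convolution.
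\item \emph{Existence.} The derivative of \(g\mapsto g*g\) has norm at most \(2m\) on \(L^1\), which is exactly what the loss term absorbs. The \(L^1\) distance between two cut-off solutions is therefore controlled by the difference of their loss rates. These rates are equicontinuous, so a subsequence of the cut-off solutions converges \emph{strongly}.
\item \emph{Relaxation.} Integrating \eqref{idea} gives \(\frac{\dd}{\dd t}\int_\R f\le-m^2\). Since \(m\) is nonincreasing, \(m(t)^2\le t^{-1}\int_\R f_0\).
\end{itemize}

Beyond basic integration theory, the proof uses only the Cauchy--Lipschitz theorem and the Arzel\`a--Ascoli theorem for real-valued functions. No result of \cite{ST} is assumed.

Several ingredients are borrowed. From \cite{ST} we take the entropies, the use of the tangent-line inequality to estimate them, the cut-off, and the idea of deducing relaxation from the dissipation of \(\int f\). Convex functionals play a similar role for coagulation kernels with a monotonicity property; see Lauren\c cot and Mischler \cite{LM} and the survey \cite{Laurencot}. Monotone moments and a \(t^{-1/2}\) bound appear in \cite{SofferTran} for \(U(\omega)=\omega^2\). Signed frequencies are a customary way to treat sum and difference interactions together. Testing the difference of two solutions against its sign is classical for the coagulation and Boltzmann equations \cite{BC,MW}, and the propagation of strong compactness from the initial data is a theme of Lions \cite{Lions}. What we add is the lower bound in \eqref{idea} and the cancellation that it produces in Lemma~\ref{Lemma:Stability}.

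\section{Settings and main result}

The interaction weights of \cite{ST} are the following:
\begin{itemize}
\item[{\bf (Case A)}] \(U(\omega)=\omega\);
\item[{\bf (Case B)}] \(U(\omega)=\omega^\rho(1+\omega)^{-\beta}\), with \(\rho\ge1\), \(\beta\le\rho-1\) and \(\rho-\beta<2\).
\end{itemize}
Case A is Case B with \((\rho,\beta)=(1,0)\). We therefore assume throughout that
\begin{equation}\label{U}
U(\omega)=\omega^\rho(1+\omega)^{-\beta},\qquad \rho\ge1,\qquad 1\le\gamma:=\rho-\beta<2.
\end{equation}
For a test function \(\varphi\) and \(x>y>0\), we set
\begin{equation}\label{H}
\begin{aligned}
\mathcal H_\varphi(x,y):={}&U(x+y)\bigl[\varphi(x+y)-\varphi(x)-\varphi(y)\bigr]\\
&+U(x-y)\bigl[\varphi(x-y)-\varphi(x)+\varphi(y)\bigr].
\end{aligned}
\end{equation}
This is the kernel \(\mathcal H_\varphi\) of \cite{ST}. In Case A it reduces to
\[
H_\varphi(x,y)=(x+y)\varphi(x+y)+(x-y)\varphi(x-y)-2x\varphi(x)-2y\varphi(y).
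\]
We call \(e:[0,\infty)\to[0,\infty)\) an \emph{entropy density} if it is convex, of class \(C^1\), and \(e(0)=0\). The associated entropy is
\[
\mathcal E_e[f]:=\int_0^\infty\dd\omega\,\frac{e(U(\omega)f(\omega))}{U(\omega)}.
\]

\begin{theorem}\label{thm}
Assume \eqref{U}, and let \(f_0\ge0\) be measurable with
\[
\int_0^\infty\dd\omega\,\bigl(1+\omega U(\omega)\bigr)f_0(\omega)<\infty.
\]
There exists a nonnegative \(f\in C^1\bigl([0,\infty);L^1((0,\infty))\bigr)\), with \(f(0)=f_0\), such that the following hold for \(g:=Uf\) and \(g_0:=Uf_0\).
\begin{itemize}
\item[(i)] For every \(t\ge0\) and every bounded measurable \(\varphi\) with bounded support,
\begin{equation}\label{thm:weak}
\begin{aligned}
\int_0^\infty\dd\omega\,g(t,\omega)\varphi(\omega)={}&\int_0^\infty\dd\omega\,g_0(\omega)\varphi(\omega)\\
&+2\int_0^t\dd s\iint_{x>y>0}\dd x\,\dd y\,g(s,x)g(s,y)\,\mathcal H_\varphi(x,y).
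\end{aligned}
\end{equation}
\item[(ii)] For every entropy density \(e\) with \(\mathcal E_e[f_0]<\infty\), the function \(t\mapsto\mathcal E_e[f(t)]\) is absolutely continuous and nonincreasing on \([0,\infty)\). For almost every \(t\),
\begin{equation}\label{thm:entropy}
\frac{\dd}{\dd t}\mathcal E_e[f]
=\int_0^\infty\dd\omega\,\partial_t\Bigl(\frac{e(Uf)}{U}\Bigr)
\le-2\Bigl(\int_0^\infty\dd\omega\,g\Bigr)\Bigl(\int_0^\infty\dd\omega\,e(g)\Bigr)\le0.
\end{equation}
\item[(iii)] For every \(t>0\),
\begin{equation}\label{thm:rate}
\int_0^\infty\dd\omega\,g(t,\omega)\le\Bigl(\frac1{2t}\int_0^\infty\dd\omega\,f_0(\omega)\Bigr)^{1/2}.
\end{equation}
In particular, \(f(t,\cdot)\to0\) in \(L^1_{\mathrm{loc}}((0,\infty))\) as \(t\to\infty\).
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm} contains \cite[Theorem 1]{ST}. There, \(f_0\in L^1\) has compact support in \((0,\infty)\), the density \(e\) is smooth and superlinear with \(e'(0)=0\), the test functions belong to \(C_c^2((0,\infty))\), and the solution belongs to \(C([0,\infty);w\text{-}L^1_{\mathrm{loc}})\). The differential form of the entropy inequality is derived in \cite{ST} for regular solutions, while the constructed solution is shown to satisfy \(\mathcal E_e[f(t)]\le\mathcal E_e[f_0]\). Part (ii) gives the differential form for the constructed solution itself. As in \cite{ST}, uniqueness is not claimed.
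\end{remark}

We now fix the notation. From here on, \(U\), \(f_0\) and \(f\) are extended to \emph{even} functions on \(\R\), and \(*\) is the convolution on \(\R\). We always write
\[
g:=Uf,\qquad m:=\int_\R\dd x\,g(x),
\]
and likewise \(g_N\), \(m_N\) for a function \(f_N\). Let \(\la x:=1+|x|\), and let \(X_s\) be the Banach space of even functions \(h\) such that
\[
\|h\|_s:=\int_\R\dd x\,\la x^s|h(x)|<\infty.
\]
Thus \(\|\cdot\|_0\) is the norm of \(L^1(\R)\). Two further exponents are needed:
\[
p:=2\gamma-1,\qquad q:=\gamma+1,\qquad\text{so that}\qquad \gamma\le p<q.
\]
The collision operator is continuous on \(X_p\), while mass and energy control the norm of \(X_q\). By H\"older's inequality,
\begin{equation}\label{interp}
\|h\|_p\le\|h\|_0^{\theta}\,\|h\|_q^{1-\theta},\qquad\theta:=1-p/q>0.
\end{equation}
The assumption \(\gamma<2\) is used only to ensure that \(p<q\).

By Fubini's theorem, every \(h\in C^1([0,\infty);X_0)\) has a jointly measurable representative that is locally absolutely continuous in \(t\) for almost every \(x\), with derivative \(\partial_th\). We use this representative whenever we apply the chain rule in time.

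\section{Entropy structures}\label{Sec:Entro}

\subsection{The collision operator on the whole line}

For \(x,y\ge0\), we define
\[
K(x,y):=U(x+y)+\sgn(x-y)\,U(|x-y|).
\]

\begin{lemma}\label{Lemma:Kernel}
The weight \(U\) is increasing and convex on \([0,\infty)\). There is a constant \(C=C(\rho,\beta)\) such that, for \(x,y\ge0\),
\begin{gather}
U(x)\le\la x^\gamma,\qquad \la x^{q}\le C\bigl(1+xU(x)\bigr),\label{Ubounds}\\
2U(x)\le K(x,y)\le C\la x^{\gamma}\la y^{\gamma-1},\qquad
0\le\partial_xK(x,y)\le C\la x^{\gamma-1}\la y^{\gamma-1}.\label{Kbounds}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{Ubounds} follow from \(U(x)=(x/\la x)^\rho\la x^\gamma\). For \(x>0\), we compute
\begin{align*}
U'(x)&=x^{\rho-1}(1+x)^{-\beta-1}(\rho+\gamma x),\\
U''(x)&=x^{\rho-2}(1+x)^{-\beta-2}\bigl[\rho(\rho-1)+2\rho(\gamma-1)x+\gamma(\gamma-1)x^2\bigr].
\end{align*}
Since \(\rho,\gamma\ge1\), we have \(U\in C^1([0,\infty))\), \(0<U'\le C\la x^{\gamma-1}\) and \(U''\ge0\) for \(x>0\). As \(U(0)=0\), the kernel \(K\) is of class \(C^1\), with
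\[
\partial_yK=U'(x+y)-U'(|x-y|)\ge0,\qquad \partial_xK=U'(x+y)+U'(|x-y|).
\]
The first formula gives \(K(x,y)\ge K(x,0)=2U(x)\). The second gives the bounds on \(\partial_xK\), because \(\la{x\pm y}\le\la x\la y\). Integrating them from \(K(0,y)=0\), we get the upper bound on \(K\).
\end{proof}

We next integrate out the Dirac masses in \eqref{3waveOp} at a frequency \(\omega=x>0\). Since \(g\) is even, the terms that do not contain \(f(x)\) add up to
\[
\int_0^x\dd y\,g(y)g(x-y)+2\int_0^\infty\dd y\,g(y)g(x+y)=(g*g)(x).
\]
The other terms add up to \(-2f(x)\) times
\[
\int_0^x\dd y\,U(x-y)g(y)+\int_0^\infty\dd y\,U(x+y)g(y)-\int_x^\infty\dd y\,U(y-x)g(y).
\]
Collecting these three integrals into one, we obtain
\begin{equation}\label{Qconv}
\Q[f]=g*g-B[f]\,f,\qquad B[f](x):=2\int_0^\infty\dd y\,K(|x|,y)\,g(y).
\end{equation}
We use \eqref{Qconv} as the definition of \(\Q[f]\) for all \(f\in X_p\), even when two of the three integrals diverge separately. The same grouping is built into the weak formulation, as \eqref{weakQ} below shows.

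\begin{lemma}\label{Lemma:Operator}
Let \(f,\tilde f\in X_p\). With \(C=C(\rho,\beta)\), we have
\begin{gather}
B[f]\ge2mU\qquad\text{if }f\ge0,\label{key}\\
|B[f](x)|\le C\la x^\gamma\|f\|_p,\qquad
|\partial_xB[f](x)|\le C\la x^{\gamma-1}\|f\|_p\quad(x\ne0),\label{Bbounds}\\
\|\Q[f]-\Q[\tilde f]\|_0\le C\bigl(\|f\|_p+\|\tilde f\|_p\bigr)\|f-\tilde f\|_p.\label{Lip}
\end{gather}
Moreover, if \(\varphi\) is measurable and \(U\varphi\) is bounded, then
\begin{equation}\label{weakQ}
\int_0^\infty\dd x\,\varphi\,U\Q[f]=2\iint_{x>y>0}\dd x\,\dd y\,g(x)g(y)\,\mathcal H_\varphi(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The estimates \eqref{key} and \eqref{Bbounds} follow from \eqref{Kbounds}, since \(\int_0^\infty g=m/2\) and \(\la y^{\gamma-1}U(y)\le\la y^p\). Using \(\gamma\le p\), we then get
\[
\|(Uf)*(U\tilde f)\|_0+\|B[f]\tilde f\|_0\le C\|f\|_p\|\tilde f\|_p.
\]
This gives \eqref{Lip} by bilinearity. Applied to \(|f|\), it also shows that all the integrals below converge absolutely.

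We extend \(\varphi\) evenly and set \(\psi:=U\varphi\). By symmetry,
\begin{align*}
\int_0^\infty\dd x\,\psi\,(g*g)&=\frac12\iint_{\R^2}\dd x\,\dd y\,g(x)g(y)\,\psi(x+y)\\
&=2\iint_{x>y>0}\dd x\,\dd y\,g(x)g(y)\bigl[\psi(x+y)+\psi(x-y)\bigr],\\
\int_0^\infty\dd x\,\psi\,B[f]f&=2\iint_{x>y>0}\dd x\,\dd y\,g(x)g(y)\bigl[K(x,y)\varphi(x)+K(y,x)\varphi(y)\bigr].
\end{align*}
For \(x>y\), we have \(K(x,y)=U(x+y)+U(x-y)\) and \(K(y,x)=U(x+y)-U(x-y)\). Subtracting the two identities gives \eqref{weakQ}.
\end{proof}

\subsection{The entropy inequality}

The next lemma applies to every solution in the stated class, however it was constructed.

\begin{lemma}\label{Lemma:Entropy}
Let \(f\in C([0,\infty);X_p)\cap C^1([0,\infty);X_0)\) be a nonnegative solution of \eqref{3wave}. Then assertion {\rm(ii)} of Theorem~\ref{thm} holds for \(f\).
\end{lemma}

\begin{proof}
Let \(e\) be an entropy density with \(\mathcal E_e[f_0]<\infty\). We set
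\[
\eta:=\frac{e(g)}{U},\qquad D(t):=m(t)\int_\R\dd x\,e(g(t,x))\in[0,\infty],
\]
so that \(\int_\R\eta=2\mathcal E_e[f]\) and \(\int_\R g*e(g)=D\).

\medskip\noindent
\textit{Step 1: A pointwise inequality.}
By convexity,
\[
e'(g(x))\bigl(g(x-y)-g(x)\bigr)\le e(g(x-y))-e(g(x)).
\]
Multiplying by \(g(y)\) and integrating in \(y\), we find
\begin{equation}\label{Jensen}
e'(g)\,(g*g-mg)\le g*e(g)-m\,e(g).
\end{equation}
We also have \(e'\ge0\) and \(re'(r)\ge e(r)\). Hence \eqref{key} and \eqref{Jensen} give, almost everywhere,
\begin{equation}\label{pointwise}
\partial_t\eta=e'(g)\,\Q[f]\le e'(g)\,(g*g-2mg)\le g*e(g)-2m\,e(g).
\end{equation}

\medskip\noindent
\textit{Step 2: Integrability.}
Assume first that \(e'\le k\) for some constant \(k\). Then \(D\le km^2\) is locally bounded. We integrate \eqref{pointwise} in time and then in \(x\), and use \(\eta\ge0\), to obtain
\begin{equation}\label{Dbound}
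\int_0^\infty\dd t\,D(t)\le2\mathcal E_e[f_0].
\end{equation}
For a general \(e\), we apply this to the entropy densities \(e_k(r):=\int_0^r\dd s\,\min\{e'(s),k\}\), which increase to \(e\). Then \eqref{Dbound} follows by monotone convergence.

By \eqref{pointwise} and \eqref{Dbound}, the positive part of \(\partial_t\eta\) is integrable on \((0,\infty)\times\R\). So is the negative part, because
\[
\int_0^t\dd s\,\partial_s\eta(s,x)\ge-\eta(0,x)\qquad\text{and}\qquad\eta(0,\cdot)\in L^1(\R).
\]
By Fubini's theorem, \(t\mapsto\int_\R\eta\) is therefore absolutely continuous, with derivative \(\int_\R\partial_t\eta\) for almost every \(t\). By \eqref{pointwise}, this derivative is at most \(D-2D=-D\). Restricting to the half-line, we get \eqref{thm:entropy}.
\end{proof}

\begin{remark}
For regular solutions, entropy decay is proved in \cite{ST} for all nondecreasing weights such that \(U(x+y)\ge U(y)+U(x-y)\) when \(x\ge y\). These conditions imply \(K(x,y)\ge U(x)\), and so \(B[f]\ge mU\). Then \(e'(g)\Q[f]\) is bounded by the right-hand side of \eqref{Jensen}, whose integral is zero when \(e(g)\) is integrable. Thus \eqref{Jensen} also gives the entropy decay for these more general weights.
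\end{remark}

\section{Approximated equations}\label{Sec:Cutoff}

In this section, \(f_0\) is as in Theorem~\ref{thm}. By \eqref{Ubounds}, it belongs to \(X_q\). The constants \(C\) depend only on \(\rho\), \(\beta\) and \(\|f_0\|_q\). For an integer \(N\ge1\), we let \(\chi_N\) be the indicator function of \([-N,N]\) and consider
\begin{equation}\label{Cutoff}
\partial_tf_N=\chi_N\Q[f_N],\qquad f_N(0)=\chi_Nf_0.
\end{equation}

\subsection{Global existence of the approximated equations}

\begin{proposition}\label{Prop:Cutoff}
Problem \eqref{Cutoff} has a nonnegative solution \(f_N\in C^1([0,\infty);X_0)\) that vanishes outside \([-N,N]\). It satisfies
\begin{equation}\label{monotone}
\frac{\dd}{\dd t}\|f_N\|_0\le-m_N^2,\qquad
\frac{\dd}{\dd t}m_N\le0,\qquad
\frac{\dd}{\dd t}\int_\R\dd x\,|x|g_N\le0.
\end{equation}
Moreover, \(\partial_tf_N=\Q[f_N]-r_N\) with \(r_N:=(1-\chi_N)(g_N*g_N)\), and for all \(t\ge0\),
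\begin{equation}\label{uniform}
\|f_N(t)\|_q\le C,\qquad\|\partial_tf_N(t)\|_0\le C,\qquad\|r_N(t)\|_0\le C/N.
\end{equation}
\end{proposition}

\begin{proof}
Let \(Y_N\) be the closed subspace of \(X_0\) formed by the functions that vanish outside \([-N,N]\). All the norms \(\|\cdot\|_s\) are equivalent on \(Y_N\). As in \eqref{Lip}, the map
\[
f\mapsto\chi_N|g*g|-B[f]f
\]
is then Lipschitz on bounded subsets of \(Y_N\). The Cauchy--Lipschitz theorem gives a maximal solution \(f_N\) of the corresponding differential equation, starting from \(\chi_Nf_0\). By \eqref{Bbounds}, the map \(t\mapsto B[f_N(t)]\) is continuous into \(C([-N,N])\), and
\[
\partial_t\Bigl[f_N\exp\Bigl(\int_0^t\dd s\,B[f_N(s)]\Bigr)\Bigr]
=\chi_N|g_N*g_N|\exp\Bigl(\int_0^t\dd s\,B[f_N(s)]\Bigr)\ge0.
\]
Hence \(f_N\ge0\), the absolute value can be dropped, and \(f_N\) solves \eqref{Cutoff}. In particular, \(\partial_tf_N=\Q[f_N]-r_N\le\Q[f_N]\).

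By \eqref{key}, we have \(\int_\R\Q[f_N]\le m_N^2-2m_N^2\), which gives the first inequality in \eqref{monotone}. Next, \eqref{weakQ} applies to \(f_N\) with \(\varphi(x)=1\) and with \(\varphi(x)=x\), since only the values of \(\varphi\) on \((0,2N]\) matter. From \eqref{H}, these choices give respectively
\[
\mathcal H_\varphi(x,y)=U(x-y)-U(x+y)\le0\qquad\text{and}\qquad\mathcal H_\varphi(x,y)=0.
\]
The other two inequalities in \eqref{monotone} follow.

Since \(\|f_N\|_0\) is nonincreasing, the solution is global. The first bound in \eqref{uniform} follows from \eqref{monotone} and \eqref{Ubounds}, and the second from \eqref{Lip} with \(\tilde f=0\). Finally,
\[
\|r_N\|_0\le\frac1N\int_\R\dd x\,|x|\,(g_N*g_N)\le\frac{2m_N}{N}\int_\R\dd x\,|x|g_N\le\frac CN.\qedhere
\]
\end{proof}

\subsection{A stability lemma}

We set \(B_N(t,x):=B[f_N(t)](x)\) and \(b_N:=\la x^{-q}B_N\). The following lemma is the main step of the construction.

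\begin{lemma}\label{Lemma:Stability}
For all \(T>0\) and all integers \(M\ge N\ge1\),
\[
\sup_{t\in[0,T]}\|f_N(t)-f_M(t)\|_0\le CT\sup_{[0,T]\times\R}|b_N-b_M|+\frac{C(1+T)}{N}.
\]
\end{lemma}

\begin{proof}
The difference \(h:=f_N-f_M\) satisfies
\[
\partial_th=(g_N+g_M)*(Uh)-\frac{B_N+B_M}{2}\,h-\frac{B_N-B_M}{2}\,(f_N+f_M)-r_N+r_M.
\]
We multiply by \(\sgn h\) and integrate over \(\R\). The first term contributes at most \((m_N+m_M)\|Uh\|_0\). By \eqref{key}, the second contributes at most \(-(m_N+m_M)\|Uh\|_0\). These two bounds cancel, and so, for almost every \(t\),
\[
\frac{\dd}{\dd t}\|h\|_0\le\frac12\|f_N+f_M\|_q\,\sup_{x\in\R}|b_N-b_M|+\|r_N\|_0+\|r_M\|_0.
\]
We conclude by integrating in time, using \eqref{uniform} and \(\|h(0)\|_0\le\|f_0\|_q/N\).
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{Prop:Limit}
A subsequence of \((f_N)\) converges in \(C([0,T];X_p)\) for every \(T>0\). Its limit is a nonnegative solution \(f\in C([0,\infty);X_p)\cap C^1([0,\infty);X_0)\) of \eqref{3wave}.
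\end{proposition}

\begin{proof}
\textit{Step 1: Convergence of the loss rates.}
By \eqref{Bbounds} and \eqref{uniform}, we have \(|b_N|\le C\la x^{-1}\) and \(|\partial_xb_N|\le C\). Since \(B\) is linear, the same estimates and \eqref{interp} give
\[
|b_N(t,x)-b_N(s,x)|\le C\|f_N(t)-f_N(s)\|_p\le C|t-s|^\theta.
\]
By the Arzel\`a--Ascoli theorem, a subsequence of \((b_N)\) converges locally uniformly on \([0,\infty)\times\R\). Because \(|b_N|\le C\la x^{-1}\), it converges uniformly on \([0,T]\times\R\) for every \(T\).

\medskip\noindent
\textit{Step 2: Convergence of the solutions.}
By Lemma~\ref{Lemma:Stability}, the corresponding subsequence of \((f_N)\) is Cauchy in \(C([0,T];X_0)\). By \eqref{interp} and \eqref{uniform}, it is Cauchy in \(C([0,T];X_p)\). Let \(f\ge0\) be its limit. By \eqref{Lip}, we have \(\Q[f_N]\to\Q[f]\) in \(C([0,T];X_0)\), while \(r_N\to0\) by \eqref{uniform}. Passing to the limit in the integrated form of \eqref{Cutoff}, we obtain
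\begin{equation}\label{mild}
f(t)=f_0+\int_0^t\dd s\,\Q[f(s)]\qquad\text{in }X_0,\quad t\ge0.
\end{equation}
The integrand is continuous with values in \(X_0\), so \(f\in C^1([0,\infty);X_0)\).
\end{proof}

\begin{remark}
The cut-off solutions of \cite{ST}, restricted to \([0,N]\), solve \eqref{Cutoff}. Since the proof above applies to any subsequence, the solutions constructed in \cite{ST} are strong limits and satisfy all of Theorem~\ref{thm}. In particular, the atom at \(\omega=0\) that is allowed for in \cite{ST} does not occur.
\end{remark}

\section{Convergence to equilibrium}

\begin{proposition}\label{Prop:Decay}
The solution of Proposition~\ref{Prop:Limit} satisfies assertion {\rm(iii)} of Theorem~\ref{thm}.
\end{proposition}

\begin{proof}
By the first two inequalities in \eqref{monotone},
\[
t\,m_N(t)^2\le\int_0^t\dd s\,m_N(s)^2\le\|f_0\|_0.
\]
Along the subsequence, \(|m_N(t)-m(t)|\le\|f_N(t)-f(t)\|_p\to0\). Hence \(t\,m(t)^2\le\|f_0\|_0\), which is \eqref{thm:rate} because \(g\) and \(f_0\) are even. Since \(U\) is increasing, we have for every \(a>0\)
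\[
\int_a^\infty\dd\omega\,f(t,\omega)\le\frac1{U(a)}\int_0^\infty\dd\omega\,g(t,\omega)\longrightarrow0
\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}

We take the solution \(f\) of Proposition~\ref{Prop:Limit} and restrict it to \((0,\infty)\). To get (i), we multiply \eqref{mild} by the bounded function \(U\varphi\), integrate over \((0,\infty)\), and apply \eqref{weakQ}. Assertion (ii) is Lemma~\ref{Lemma:Entropy}, and (iii) is Proposition~\ref{Prop:Decay}.\qed

\end{document}
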